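\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{eg}[thm]{Example}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\K}{\mathcal K}
\newcommand{\BO}{B\mathrm{O}}
\newcommand{\BPL}{B\mathrm{PL}}
\newcommand{\BSpin}{B\mathrm{Spin}}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\df}{def}

\begin{document}

\title{Combinatorial string structures on triangulated manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We describe the string structures on a triangulated PL manifold of any dimension $n\ge 3$ as integer weights on the faces of codimension three, subject to one linear equation at each face of codimension four. The same construction describes every stable tangential structure whose fibre has no homotopy above degree six, and this bound is best possible. The main step is a local integer cocycle for the first Pontryagin class. It is computed in polynomial time from cup products in complexes of Radon partitions, without smoothing the manifold or simplifying its links.
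\end{abstract}

\maketitle

\section{Introduction}

Budney \cite{Bud} showed how to record a spin structure on a triangulated manifold by a sign on each face of codimension one, with a parity condition at each face of codimension two, and he treated spin$^c$ structures similarly. This paper does the same for string structures, which form the next stage of the Whitehead tower of $\BO$. A string structure is recorded by an integer on each face of codimension three, with a linear equation at each face of codimension four (Theorem \ref{string}). The equations are local, and they are computed in time polynomial in both the dimension and the number of simplices. They come from a local cocycle for the \emph{integral} class $p_1$, which we construct for all triangulated PL manifolds, spin or not (Theorem \ref{main}).

More generally, we describe every stable tangential structure $\Theta\to\BO$ whose fibre has no homotopy above degree six (Theorem \ref{general}). On manifolds of dimension at most six this accounts for all stable structures, including stable framings. The bound cannot be raised to seven. By an example of Milnor, recalled in the Appendix, a triangulation does not determine whether a smooth manifold admits a structure from any later stage of the Whitehead tower. The higher stages of the tower of $\BPL$ are a separate problem, which we do not treat.

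The method is to reduce the tangent bundle to rank three. Placing the vertices on a moment curve does this away from the faces of codimension four, and the sphere bundle of the reduction is modelled by a finite poset of Radon partitions. In rank three, $p_1$ can be read off from cup products in the sphere bundle. What remains is one integer for each face of codimension four. We find it by suspending the link, which trades the given singular point for points that are either regular or have a reflection symmetry.

We work with simplicial complexes and allow ideal vertices, so manifolds with boundary are included by coning off the boundary. The unordered delta complexes of \cite{Bud} become simplicial after two barycentric subdivisions. This costs a factor depending only on the dimension, and the weights and equations can still be placed on the faces of the original triangulation.

The main construction is in Section \ref{mainsec}. Other combinatorial descriptions of spin and pin structures are due to Benedetti and Petronio \cite{BP} in dimension three, and to Gaiotto and Kapustin \cite{GK} and Tata \cite{Tata} for ordered triangulations. We know of none for string structures. Formulas for the \emph{rational} class $p_1$ go back to Gabrielov, Gelfand and Losik \cite{GGL}. Those of Gaifullin \cite{Gai} and of Gaifullin and Gorodkov \cite{GG} apply to every combinatorial manifold and use bistellar moves on the links. Gaifullin also showed that no integer formula can depend on the link alone, which is why we order the vertices. Levitt and Rourke \cite{LR} proved that on ordered triangulations every characteristic class has a local cocycle, but gave no formula. Manin and Weinberger \cite{MW} list the computation of integral Pontryagin classes from a triangulation as open.

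Several ingredients are borrowed. The relation between $p_1$ and the cohomology ring of a $2$-sphere bundle is Massey's \cite{Mas}, and Section \ref{notation} gives a cochain version of it. Moment curves were used for Stiefel--Whitney classes by Banchoff and McCrory \cite{BM}. Sign vectors were used to model sphere bundles by Gelfand and MacPherson \cite{GM}. The use of reflections is suggested by the fact that rational local formulas vanish on symmetric links \cite{Gai}.

\section{Notation, cochains on sphere bundles}\label{notation}

Throughout, $T$ is a finite pure simplicial complex of dimension $n\ge3$ whose vertices $v$ are numbered by distinct integers $t_v$. Some vertices may be declared \emph{ideal}. The link of every other non-empty simplex is a PL sphere, and $N$ is the manifold obtained from $|T|$ by deleting the ideal vertices.

We identify posets with their nerves and use normalized simplicial cochains. Let $P$ be the poset of non-empty simplices of $T$ other than the ideal vertices. It is a deformation retract of $N$. A simplex $\sigma\in P$ of codimension $k$ has a dual $k$-cell
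\[
D(\sigma)=\{\sigma' : \sigma'\supseteq\sigma\},\qquad \partial D(\sigma)=\{\sigma':\sigma'\supsetneq\sigma\}.
\]
The union of the dual cells of dimension at most $k$ is $P^k$. If $f$ is a $k$-cochain and $D$ is an oriented dual $k$-cell, then $f(D)$ is the sum of $f$ over the oriented $k$-simplices of $D$.

We use two facts from smoothing theory. First, $\mathrm{PL}/\mathrm O$ is $6$-connected \cite{HM,KS}. Thus $w_1$, $w_2$ and $p_1$ are defined on $\BPL$, and $\BO\to\BPL$ is an isomorphism on $\pi_i$ for $i\le7$, since $\pi_7\BO=0$. Second, $\BO_3\to\BPL_3$ is a homotopy equivalence, where $\BPL_3$ classifies PL microbundles of rank three. This is a form of the Smale conjecture, proved by Hatcher \cite{Hat}; see also \cite[Essay V]{KS}.

Let $\K$ be the simplicial set whose $k$-simplices are the triples
\[
(o,w,p)\in Z^1(\Delta^k;\Z_2)\times Z^2(\Delta^k;\Z_2)\times Z^4(\Delta^k;\Z),\qquad p\equiv w\cup w \pmod 2 .
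\]
A simplicial map $X\to\K$ is such a triple of cocycles on $X$. The projection $\K\to K(\Z_2,1)\times K(\Z_2,2)$ is pulled back from the Kan fibration $K(\Z,4)\to K(\Z_2,4)$. So $\K$ is a Kan complex, and its non-zero homotopy groups are $\pi_1=\pi_2=\Z_2$ and $\pi_4=2\Z$.

A \emph{family} is a surjective map of simplicial sets $\pi:S\to X$ whose homotopy fibres are homotopy equivalent to $S^2$. A \emph{map of families} is a commutative square that induces equivalences of homotopy fibres. We regard $C^*(X)$ as a subcomplex of $C^*(S)$ and write $Q^*$ for the quotient. Its cohomology in degree $k$ is $H^{k+1}(\mathrm{Cyl}\,\pi,S)$. Orienting the homotopy fibre over each vertex gives a cocycle $o\in Z^1(X;\Z_2)$, a local system $\Z^o$, and a Thom class in $H^2(Q;\Z^o)$.

A \emph{marking} of the family consists of such orientations and of cochains
\[
x\in C^2(S;\Z^o),\quad \beta\in C^3(S;\Z),\quad u\in C^2(X;\Z^o),\quad W\in C^3(X;\Z^o),\quad q\in C^4(X;\Z)
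\]
such that
\begin{gather}
\delta x=W,\quad\text{and $x$ represents the Thom class},\label{m1}\\
\delta u=2W,\qquad x\cup x-x\cup_1W-u\cup x=\delta\beta+q .\label{m2}
\end{gather}
Condition \eqref{m1} is linear in $(x,W)$. Once it is solved, \eqref{m2} is linear in $(u,\beta,q)$. Markings pull back along maps of families. To a marking we attach $o$ and
\begin{equation}\label{defp}
w=u \bmod 2,\qquad p=u\cup u+2\,u\cup_1W+4q .
\end{equation}

\begin{prop}\label{extend}
For every marking, $(o,w,p)$ is a map $X\to\K$. Given an injective map of families from $S'\to X'$ to $S\to X$, with $X'$ possibly empty, every marking of the first extends to the second.
\end{prop}

\begin{proof}
For a $2$-cochain $f$ and a $3$-cocycle $W$, Steenrod's coboundary formula \cite{St} reads
\[
\delta(f\cup_1W)=f\cup W-W\cup f+\delta f\cup_1W .
\]
It gives
\begin{equation}\label{cob}
\delta(x\cup x-x\cup_1W)=2W\cup x-W\cup_1W .
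\end{equation}
Applying $\delta$ to \eqref{m2} now yields $\delta q=-u\cup W-W\cup_1W$. Steenrod's formula also gives $\delta(u\cup u+2u\cup_1W)=4(u\cup W+W\cup_1W)$. Hence $\delta p=0$. Clearly $\delta w=0$ and $p\equiv w\cup w \pmod 2$.

To extend a marking, first extend the orientations. The restrictions $Q^*\to Q'^*$ and $C^*(X)\to C^*(X')$ are onto. By the second of these, it is enough to extend $x$ and $\beta$ as elements of $Q^*$. The Thom class restricts to the Thom class, so $x$ extends, and we put $W=\delta x$. Consider the complex
\[
\Omega^k=C^k(X;\Z^o)\oplus Q^{k+1}(\Z),\qquad \partial(f,\gamma)=(\delta f,\ f\cup x-\delta\gamma).
\]
It is the mapping cone of the Thom isomorphism $f\mapsto f\cup x$, so it is acyclic. Equations \eqref{m2} hold for some $q$ exactly when
\[
\partial(u,-\beta)=(2W,\ x\cup x-x\cup_1W),
\]
and the right side is a cocycle by \eqref{cob}. The restriction $\Omega\to\Omega'$ is a surjection of acyclic complexes, so its kernel is acyclic. Therefore every solution in $\Omega'$ extends to one in $\Omega$.
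\end{proof}

Take Kan complexes $\BPL_3\subset\BPL$. Represent the universal sphere fibration over $\BPL_3$ by a Kan fibration, and fix a marking of it. This \emph{universal marking} is used only in proofs.

\begin{prop}\label{universal}
The map $\BPL_3\to\K$ given by the universal marking extends to a map $\kappa:\BPL\to\K$ whose three cocycles represent $w_1$, $w_2$ and $p_1$. The map $\kappa$ is an isomorphism on $\pi_i$ for $i\le7$.
\end{prop}

\begin{proof}
Any two markings of a family are the ends of a marking over $X\times\Delta^1$, so the classes of $o,w,p$ do not depend on the marking. By definition $[o]=w_1$.

Let $\xi$ be the universal plane bundle over $\BO_2$. The sphere bundle of $\xi\oplus\R$ has a section at infinity. We mark it by taking for $x$ a Thom cocycle of $\xi$ that vanishes on this section, and for $u$ a twisted Euler cocycle. Then $x\cup x-u\cup x$ is a coboundary, so we may take $W=q=0$. Thus $[w]=w_2(\xi)$, and $[p]=[u]^2$ is rationally equal to $p_1(\xi)$.

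Restriction from $\BO_3$ to $\BO_2$ is injective on $H^2(-;\Z_2)$ and on $H^4(-;\mathbb Q)$. So on $\BPL_3\simeq\BO_3$ we have $[w]=w_2$, and $[p]-p_1$ is torsion. Both $[p]$ and $p_1$ reduce to $w_2^2$ modulo $2$, and all torsion in $H^*(\BO_3;\Z)$ has order two. Hence $[p]=p_1$.

Extend the three cocycles to representatives of $w_1,w_2,p_1$ on $\BPL$. Then $p-w\cup w$ is a mod $2$ cocycle of the pair $(\BPL,\BPL_3)$ whose absolute class is zero. Its relative class is also zero, because $H^3(\BPL;\Z_2)\to H^3(\BPL_3;\Z_2)$ is onto. After adding a relative integer coboundary to $p$ we have $p\equiv w\cup w$, and this defines $\kappa$. Finally, the non-zero groups $\pi_i\BPL$ with $i\le 7$ are $\pi_1$, $\pi_2$ and $\pi_4$. The first two are detected by $w_1$ and $w_2$, and $p_1$ takes the value $\pm2$ on a generator of the third.
\end{proof}

Suppose that a family $S\to X$ is identified with the sphere fibration of a rank three microbundle $E$, and let $\varphi$ be a marking. Choose a classifying map $g:X\to\BPL_3$, covered by a map of families that realizes the identification. By Proposition \ref{extend}, the pullback of the universal marking and $\varphi$ are the ends of a marking over $X\times\Delta^1$. This gives a homotopy from $\kappa g$ to the map $(o,w,p)$ of $\varphi$, which we call the \emph{comparison homotopy}.

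Applying Proposition \ref{extend} over $X\times\Delta^1\times\Delta^1$ shows that the comparison homotopy is unique up to homotopy. It is therefore natural under pullback. Moreover, if $\varphi'$ and $\varphi$ are the ends of a marking over $X\times\Delta^1$, then the comparison homotopy of $\varphi$ is that of $\varphi'$ followed by the homotopy which this marking defines.

\section{Geometry of Radon pairs}\label{radon}

This section builds finite families from simplicial complexes. Let $J$ be a finite simplicial complex with vertex set $V$, and count the empty set as a simplex. Let $\Gamma(J)\subset\R^V$ be the cone of non-negative vectors whose support is a simplex. Near a point with support $\sigma$, it agrees with
\[
\Gamma_\sigma=\R^\sigma\times\Gamma(\lk\sigma).
\]
Fix a linear map $F:\R^V\to\R^m$. Call $\sigma$ \emph{regular} if some PL homeomorphism $\Gamma_\sigma\to\R^m\times\R^3$ carries $F$ to the projection. If $\lk\sigma$ is a PL sphere, $\dim\Gamma_\sigma=m+3$ and $F(\R^\sigma)=\R^m$, then a linear shear shows that $\sigma$ is regular.

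Let $X$ be a set of regular simplices that is closed under passing to larger simplices. The points of $\Gamma(J)$ with support in $X$ form a PL manifold $U$, on which $F$ is a PL submersion. Sending $\sigma$ to its indicator vector $1_\sigma$ embeds $|X|$ in $U$ as a deformation retract. Let $E$ be the rank three microbundle of tangents along the fibres of $F$, with total space $\{(y,y')\in U\times U:F(y)=F(y')\}$. There is a splitting
\begin{equation}\label{split}
\tau_U\cong E\oplus\R^m ,
\end{equation}
canonical up to contractible choice. Indeed, in submersion charts the transition functions of $\tau_U$ are germs of the form $(a,b)\mapsto(a,g_a(b))$. A PL contraction of $\R^m$ to the origin, applied to the subscript $a$, deforms the group of such germs onto $\mathrm{PL}_3$.

A \emph{Radon pair} $(A,B)$ consists of the positive and negative supports of a non-zero vector in $\ker F$. Let $R(\sigma)$ be the set of Radon pairs for which $\sigma\cup A$ and $\sigma\cup B$ are both simplices, and put
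\[
S_X=\{(\sigma,A,B):\sigma\in X,\ (A,B)\in R(\sigma)\}.
\]
Both sets are ordered by inclusion in each entry.

\begin{prop}\label{family}
The projection $\pi:S_X\to X$ is a family, and $R(\sigma)$ is its homotopy fibre over $\sigma$. It is canonically identified with the sphere fibration of $E$.
\end{prop}

\begin{proof}
Given vectors $y\ne y'$, write $z=y-y'$ and let $y_0$ be their coordinatewise minimum. Then $y=y_0+z^+$ and $y'=y_0+z^-$, where $z^\pm$ are the positive and negative parts of $z$. For $\sigma\in X$ consider
\[
G_\sigma=\{(y,y')\in\Gamma_\sigma\times\Gamma_\sigma:\ y\ne y',\ F(y)=F(y')\}.
\]
Moving $y_0$ linearly to $1_\sigma$ deforms $G_\sigma$ onto a copy of the set of $z\in\ker F$ whose Radon pair lies in $R(\sigma)$. The unit vectors in this set form a regular cell complex with face poset $R(\sigma)$. Hence $R(\sigma)\simeq G_\sigma$.

Since $\sigma$ is regular, $G_\sigma$ is the product of $\R^m$ with the space of pairs of distinct points of $\R^3$. So $G_\sigma\simeq S^2$. An equivalence is obtained by fixing any $y$ and letting $y'$ run over a small sphere about $y$ in the fibre of $F$. Taking the support of $y$ to be a maximal simplex $\mu\supseteq\sigma$, we see that $R(\mu)\subset R(\sigma)$ is a homotopy equivalence. Therefore so is $R(\sigma')\subset R(\sigma)$ for every $\sigma'\supseteq\sigma$.

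The map $(\sigma',A,B)\mapsto(\sigma,A,B)$ deforms $\pi^{-1}(X_{\ge\sigma})$ onto $R(\sigma)$. So all inclusions between these preimages are homotopy equivalences, and by Quillen's Theorem B \cite{Q} they are the homotopy fibres. A chain in $X$ lifts to $S_X$ using any Radon pair of its largest member. Thus $\pi$ is a family.

Now let $G$ be the set of pairs $y\neq y'$ in $\Gamma(J)$ with $F(y)=F(y')$ and $\supp y_0\in X$. In the coordinates $(y_0,z)$ it is a union of open cones of a fan. These cones are indexed by $S_X$, which is closed upwards in the face poset of the fan. So $G$ deforms onto a copy of $|S_X|$. The map $G\to U$ given by $y_0$ restricts to $\pi$, and it is linearly homotopic to the map given by $y$.

The union of $G$ with the diagonal is a neighbourhood of the zero section of $E$, so it contains an $\R^3$-bundle \cite{KL}. The complement of the zero section in this bundle maps into $G$ over $U$. By the second paragraph, this map is an equivalence on the homotopy fibre over any point with maximal support. Every component of $U$ has such points.
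\end{proof}

In particular, the Thom class condition in \eqref{m1} says that $x$ takes the value $1$ on a chosen generator of each $H_2(R(\sigma))$.

These families behave well under passage to links. Suppose that $F$ is injective on $\R^\sigma$, and let $\bar F$ be the induced map from $\Gamma(\lk\sigma)$ to $\R^m/F(\R^\sigma)$. A shear of $\Gamma_\sigma$ and a linear change of coordinates in $\R^m$ turn $F$ into
\[
\mathrm{id}\times\bar F:\ \R^\sigma\times\Gamma(\lk\sigma)\longrightarrow\R^\sigma\times\R^m/F(\R^\sigma).
\]
So wherever $\bar F$ is a submersion, $E$ and the splitting \eqref{split} are pulled back from $\Gamma(\lk\sigma)$, up to a trivial summand and a constant matrix. The projection to $\Gamma(\lk\sigma)$ sends each open cone of $G$ with $\supp y_0\supseteq\sigma$ into an open cone of the corresponding space for $\lk\sigma$. It therefore induces the map of families
\[
r(\sigma',A,B)=(\sigma'\setminus\sigma,\ A\setminus\sigma,\ B\setminus\sigma),
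\]
compatibly with the identifications of Proposition \ref{family}. We call $r$ the \emph{reduction} at $\sigma$. Multiplying the vectors $\bar F(v)$ by positive numbers amounts to a diagonal change of coordinates, and changes none of this.

A \emph{signed sphere} is a simplicial $3$-sphere $L$ with a sign $\varepsilon(v)=\pm1$ on each vertex. We take $m=1$ and $F(v)=\varepsilon(v)$. Disjoint sets $A$ and $B$ then form a Radon pair exactly when both signs occur among the values of $\varepsilon$ on $A$ and of $-\varepsilon$ on $B$. Every non-empty simplex is regular. We call the signed sphere \emph{regular} if the empty simplex is regular too. We call it \emph{symmetric} if $L$ has an orientation-reversing automorphism that preserves $\varepsilon$.

\begin{prop}\label{easy}
A signed sphere that is a suspension is symmetric if its poles have the same sign, and regular if they have opposite signs. A signed sphere with exactly one positive vertex is regular.
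\end{prop}

\begin{proof}
If the poles have the same sign, exchange them. If they have opposite signs and $L_0$ is the equator, then $\Gamma(L)=\R\times\Gamma(L_0)$ and $F(a,y)=a+F(y)$. Here $\Gamma(L_0)\cong\R^3$, so a shear makes $F$ the projection.

Suppose that $v$ is the only positive vertex. The simplices not containing $v$ form a PL ball with boundary $\lk v$. Choose a PL homeomorphism, fixed on $\lk v$, from this ball to the cone on $\lk v$ with a new negative apex. Extend it by the identity on the star of $v$, and then radially over $\Gamma(L)$. This preserves $F$, because over both balls $F$ is minus the sum of the coordinates. We are now in the case of a suspension with poles of opposite signs.
\end{proof}

\section{Representing string structures on triangulated manifolds}\label{mainsec}

We apply Section \ref{radon} to $T$, with $m=n-2$ and
\[
F(v)=(1,t_v,t_v^2,\dots,t_v^{\,n-3}).
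\]
The points of $\Gamma(T)$ with support in $P$ form a copy of $N\times\R$. Its tangent microbundle gives the stable tangent bundle $\tau_N:P\to\BPL$.

Any $n-2$ of the vectors $F(v)$ form a basis, so all simplices of codimension at most three are regular. Disjoint sets $A$ and $B$ form a Radon pair exactly when some increasing sequence of $n-1$ vertices alternates between them. Indeed, any $n-1$ vertices carry a dependence with alternating signs, and it can be perturbed to have prescribed signs elsewhere. If there is no such sequence, some polynomial of degree at most $n-3$ is positive on $A$ and negative on $B$, which rules out a dependence. So the family over $P^3$ depends only on the order of the vertices.

\begin{eg}
If $n=3$, a Radon pair is any pair of disjoint non-empty sets, and $R(\sigma)$ is the deleted product of the closed star of $\sigma$. For a tetrahedron it is the boundary of a cuboctahedron.
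\end{eg}

Choose a marking over $P^3$. By Proposition \ref{extend} this can be done one dual cell at a time, in order of dimension, taking any solution of \eqref{m1} and \eqref{m2} that extends the one on the boundary. By \eqref{split}, the comparison homotopy runs from $\kappa\tau_N|_{P^3}$ to the resulting map $P^3\to\K$. We must now extend over the dual $4$-cells, where the family is no longer defined.

Let $D=D(\sigma)$ be an oriented dual $4$-cell, and let $\varphi$ be a marking over $\partial D$. Extend its comparison homotopy over $D$. This deforms $\kappa\tau_N|_D$ to a map $(o,w,p):D\to\K$, which is well defined up to homotopy relative to $\partial D$. Such a homotopy changes $p$ by a relative coboundary. So the integer
\[
\df\varphi=p(D)
\]
is well defined. We call it the \emph{defect} of $\varphi$. The same definition applies to an oriented signed sphere. There $D$ is the poset of all simplices of $L$, its boundary consists of the non-empty ones, and the tangent bundle is that of $\Gamma(L)$.

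A simplex $\sigma$ of codimension four has $n-3$ vertices. So $F$ is injective on $\R^\sigma$, and we may take $\bar F(v)=\prod_{v'\in\sigma}(t_v-t_{v'})$. The reduction at $\sigma$ therefore maps to the family of the \emph{signed link}
\[
L=\lk\sigma,\qquad \varepsilon(v)=(-1)^{\#\{v'\in\sigma\ :\ t_{v'}>t_v\}} .
\]

Given two markings $\varphi,\varphi'$ over $\partial D$, choose a marking over $\partial D\times\Delta^1$ that restricts to $\varphi'$ at $0$ and to $\varphi$ at $1$. Orient this cylinder so that its boundary is $\partial D\times1-\partial D\times0$, and let $d(\varphi,\varphi')$ be the sum of the cocycle \eqref{defp} over it. This number is found by linear algebra.

\begin{prop}\label{rules}
The defect has the following properties.
\begin{enumerate}
\item[(a)] $\df\varphi-\df\varphi'=d(\varphi,\varphi')$.
\item[(b)] If $\psi$ is a marking for the signed link of $\sigma$, then $\df r^*\psi=\df\psi$.
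\item[(c)] If a signed sphere is regular, then $\df\psi=p(D)$, where $p$ is the cocycle \eqref{defp} of any marking over $D$ that extends $\psi$.
\item[(d)] If a signed sphere is symmetric, with automorphism $g$, then $2\df\psi=d(\psi,g^*\psi)$.
\item[(e)] For any marking over the dual $3$-skeleton of an oriented PL $4$-sphere, the defects at the vertices sum to zero.
\end{enumerate}
\end{prop}

\begin{proof}
(a) The comparison homotopy of $\varphi$ is that of $\varphi'$ followed by the homotopy defined over the cylinder. So the map $D\to\K$ for $\varphi$ is obtained from the one for $\varphi'$ by attaching the cylinder as a collar.

(b) The reduction identifies the two cells, their stable tangent bundles and the microbundles $E$ over their boundaries. The splittings \eqref{split} differ by a constant automorphism of the trivial summand, which does not affect a relative Pontryagin number. The claim follows from the naturality of the comparison homotopy.

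(c) In this case $E$, the splitting \eqref{split} and the family are defined over all of $D$. The comparison homotopy of the extended marking extends that of $\psi$.

(d) The map $g$ acts on $\Gamma(L)$ preserving $F$, and hence preserves $E$ and \eqref{split}. By naturality, the cocycle on $D$ belonging to $g^*\psi$ may be taken to be $g^*p$. Since $g$ reverses the orientation of $D$, we get $\df g^*\psi=-\df\psi$. Now apply (a).

(e) The maps $D\to\K$ fit together to a map homotopic to $\kappa\tau$. By Proposition \ref{universal}, the sum is the Pontryagin number of $S^4$.
\end{proof}

These rules compute every defect. By (a) and (b), if $\psi$ is any marking for the signed link $(L,\varepsilon)$ of $\sigma$, then
\begin{equation}\label{step1}
\df\varphi=\df\psi+d(\varphi,r^*\psi).
\end{equation}
When the signed link is one of those in Proposition \ref{easy}, rules (c) and (d) give $\df\psi$.

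For an arbitrary $(L,\varepsilon)$, form the suspension $M$ of $L$, with poles $v_0$ and $v_1$. Order the negative vertices of $L$ first, then $v_0$, then the positive vertices. Insert $v_1$ immediately before the last vertex of $L$. In the $4$-sphere $M$, a vertex in the link of $v$ is positive exactly when it comes after $v$. Consequently:
\begin{itemize}
\item the signed link of $v_0$ is $(L,\varepsilon)$;
\item the signed link of $v_1$ has exactly one positive vertex;
\item the link of every other vertex is a suspension with poles $v_0$ and $v_1$.
\end{itemize}
Orient $M$ so that $D(v_0)$ has the given orientation. Choose any marking $\Phi$ over the dual $3$-skeleton of $M$, and let $\Phi_v$ be its restriction to $\partial D(v)$. For $v\ne v_0$, Proposition \ref{easy} applies, so we can already compute $\df\Phi_v$. Then (e) and \eqref{step1} give
\begin{equation}\label{step2}
\df\psi=-\,d(\Phi_{v_0},r^*\psi)-\sum_{v\ne v_0}\df\Phi_v .
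\end{equation}

It remains to extend $(o,w,p)$ from $P^3$ over the other dual cells $D$, in order of dimension. Extend $o$ and $w$ to any cocycles on $D$. Then extend $p$ to any integer cocycle with $p\equiv w\cup w\pmod 2$, requiring when $\dim D=4$ that $p(D)$ be the defect. These are again linear systems.

\begin{thm}\label{main}
All the systems above have solutions. The procedure gives a simplicial map $(o,w,p):P\to\K$ and a homotopy to it from $\kappa\tau_N$. This homotopy extends the comparison homotopy over $P^3$, and is unique up to homotopy with that property. In particular $o$, $w$ and $p$ represent $w_1(N)$, $w_2(N)$ and the integral class $p_1(N)$.

The solutions can be chosen so that the cocycles on $D(\sigma)$ depend only on $\sigma$, its star and the order of the vertices of the star. Their restrictions to $P^7$ can be computed in time polynomial in $n$ and the number of $n$-simplices of $T$.
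\end{thm}

\begin{proof}
Let $D$ be a dual cell of dimension $k\ge4$, and suppose that the map and the homotopy are defined on $\partial D$. Extending the homotopy gives some extension $(o',w',p')$ of the map over $D$. If $k=4$, then $p'(D)$ is the defect by definition. Since $H^1(D,\partial D;\Z_2)=H^2(D,\partial D;\Z_2)=0$, any extension $(o,w)$ is homotopic to $(o',w')$ relative to $\partial D$. Lifting this homotopy along the fibration $\K\to K(\Z_2,1)\times K(\Z_2,2)$ shows that the system for $p$ has a solution.

Any solution differs from $(o',w',p')$ by an element of $\pi_k\K$. For $k=4$ this element is $p(D)-p'(D)=0$, and for $k>4$ the group is zero. So the homotopy extends over $D$ with the chosen solution as its end. The extension is unique up to homotopy because $\pi_{k+1}\K=0$.

The systems attached to $D(\sigma)$ involve only $\sigma$, its ordered star and the solutions on the cells of $\partial D(\sigma)$. If they are solved by a fixed deterministic method, locality follows by induction.

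For the running time, note that each $n$-simplex has $O(n^7)$ faces of codimension at most seven. If $\sigma$ has codimension at most three, a Radon pair in $R(\sigma)$ lies in the union of two $n$-simplices containing $\sigma$. This union has at most $n+4$ vertices, and $n-1$ of them must alternate. So there are $O(n^5)$ Radon pairs for each pair of $n$-simplices, and the nerve of the family over $P^3$ has dimension at most $3+5$. It therefore has polynomial size. The same holds for the families of the signed links and of their suspensions.

Thus there are polynomially many linear systems, each with polynomially many unknowns. Integer linear systems can be solved, and generators of homology found, in polynomial time \cite{KB}. The coefficients of one system may depend on the solutions of others, but the length of any chain of such dependencies is bounded by an absolute constant. So all the integers that occur have polynomially many digits.
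\end{proof}

We can now read off the structures. The triples $(a,s,p)$, with $a\in C^0(\Delta^k;\Z_2)$, $s\in C^1(\Delta^k;\Z_2)$ and $(\delta a,\delta s,p)\in\K$, form a simplicial set $\K'$. It is the homotopy fibre of $\K\to K(\Z_2,1)\times K(\Z_2,2)$, so its pullback to $\BO$ is $\BSpin$. By Theorem \ref{main}, a spin structure on $N$ is thus represented by mod $2$ cochains on $P$ with
\[
\delta a=o,\qquad \delta s=w .
\]
The cochain $s$ plays the part of the signs in \cite{Bud}. Write $\widetilde f$ for the lift of a mod $2$ cochain $f$ with values in $\{0,1\}$. Since $\delta(s\cup w)=w\cup w$, we obtain an integer cocycle
\[
\lambda=\tfrac12\bigl(p-\delta\,\widetilde{s\cup w}\bigr).
\]

A \emph{string structure} on a smooth spin manifold is a homotopy class of lifts of its map to $\BSpin$ to the $4$-connected cover. For a PL manifold we use the corresponding covers of $\BPL$. By Proposition \ref{universal}, both are pulled back from $\K$, so the two notions agree whenever $N$ is smooth.

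\begin{thm}\label{string}
Give $N$ the spin structure $(a,s)$. Then $\lambda$ represents the spin class $\frac12p_1(N)$. The string structures on $N$ correspond bijectively to the integer cochains $b$ on the dual $3$-cells such that
\[
b(\partial D)=\lambda(D)\quad\text{for every dual $4$-cell $D$},
\]
taken modulo coboundaries of integer cochains on the dual $2$-cells. The correspondence is compatible with restriction to any union of dual cells.
\end{thm}

\begin{proof}
The formula for $\lambda$ defines a simplicial map $\K'\to K(\Z,4)$. Replacing $p$ by $\lambda$ identifies $\K'$ with the product of $K(\Z,4)$ and the contractible simplicial set of pairs $(a,s)$. So the composite $\BSpin\to\K'\to K(\Z,4)$ is an isomorphism on $\pi_4$, and its homotopy fibre is the $4$-connected cover. The same holds over $\BPL$. The class of the composite is $\frac12p_1$, because twice this class is $p_1$ and $H^4(\BSpin;\Z)\cong\Z$.

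Using the homotopy of Theorem \ref{main}, string structures are now the homotopy classes of null-homotopies of $\lambda:P\to K(\Z,4)$. These are the cochains $b\in C^3(P;\Z)$ with $\delta b=\lambda$, modulo coboundaries. Summation over dual cells is a quasi-isomorphism from simplicial to cellular cochains, so it induces a bijection on such classes. Each step commutes with restriction.
\end{proof}

If $T$ is the second barycentric subdivision of an unordered delta complex, the dual cells of that complex are subcomplexes of $P$, and their union is a deformation retract of $P$. We may sum over these cells in the last step of the proof. Theorem \ref{string} then holds with one weight for each original face of codimension three.

\section{Complex string structures and other tangential structures}

A spin$^c$ structure is represented by $(a,s,c)$, where $c\in Z^2(P;\Z)$, $\delta a=o$ and $\delta s\equiv w+c\pmod2$. The mod $2$ cochain $f=s\cup w+c\cup s$ satisfies $\delta f=w\cup w+c\cup c$. Hence
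\[
\lambda^c=\tfrac12\bigl(p-c\cup c-\delta\widetilde f\,\bigr)
\]
is an integer cocycle. The same formula makes sense on $\BSpin^c$, whose fourth cohomology is torsion-free, so it represents $\frac12(p_1-c^2)$. Call a trivialization of this class a \emph{complex string structure}. As in Theorem \ref{string}, these structures are the cellular solutions of $\delta b=\lambda^c$ modulo coboundaries. In the same way, the $p_1$-structures on an arbitrary $N$ are the solutions of $\delta b=p$ modulo coboundaries.

In general, a \emph{stable tangential structure} is a fibration $\Theta\to\BO$. A $\Theta$-structure on a smooth manifold is a homotopy class of lifts of its stable tangent bundle. If $\Theta$ is pulled back from a fibration over $\K$, then lifts of $\kappa\tau_N$ extend this notion to PL manifolds.

\begin{thm}\label{general}
Let $\Theta\to\BO$ have fibre $Y$.
\begin{enumerate}
\item[(a)] Suppose that $\pi_iY=0$ for all $i>6$ and all base points. Then $\Theta$ is pulled back from a Kan fibration $\Theta_\K\to\K$. For every $T$, the $\Theta$-structures on $N$ correspond bijectively to the homotopy classes of simplicial lifts of $(o,w,p):P^7\to\K$ to $\Theta_\K$.
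\item[(b)] For arbitrary $Y$, the same description holds for smooth manifolds of dimension at most six, after $\Theta$ is replaced by its fibrewise sixth Postnikov section.
\item[(c)] The number $6$ in \textup{(a)} cannot be replaced by $7$.
\end{enumerate}
\end{thm}

\begin{proof}
(a) The fibration is classified by a map $\BO\to B\mathrm{Aut}(Y)$, and the target has no homotopy above degree seven. The map $\BO\to\K$ is an isomorphism on $\pi_i$ for $i\le7$ and is onto for $i=8$. So the classifying map factors through $\K$, uniquely up to contractible choice, and this gives $\Theta_\K$. The homotopy of Theorem \ref{main} identifies lifts of $\kappa\tau_N$ with lifts of $(o,w,p)$. These lifts and their homotopies can be taken simplicial, since $\Theta_\K\to\K$ is a Kan fibration. A lift over $P^7$ extends over $P$, uniquely up to homotopy, because $\pi_iY=0$ for $i\ge7$.

(b) The map from $Y$ to its sixth Postnikov section is $7$-connected. It therefore induces a bijection on homotopy classes of lifts over a complex of dimension at most six.

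(c) The fibre of the $8$-connected cover of $\BO$ has no homotopy above degree seven. A lift to this cover, called a fivebrane structure, exists on a stably parallelizable manifold and forces $p_2=0$. By Proposition \ref{milnor} below, its existence is not determined by a triangulation.
\end{proof}

The argument for (c) applies equally to every higher connected cover of $\BO$. So orientations, spin structures and string structures are the only stages of the Whitehead tower that can be described from a triangulation alone in all dimensions.

\section{Appendix}

We first recall Milnor's example \cite[\S9]{Mil} in the PL form used above. The homotopy groups quoted can be found in \cite{MM}.

\begin{prop}[Milnor]\label{milnor}
There are two closed smooth manifolds with a common smooth triangulation, of which one is stably parallelizable and the other has $p_2\ne0$.
\end{prop}

\begin{proof}
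The exact sequence $\pi_8(\mathrm G/\mathrm{PL})=\Z\to\pi_8\BPL\to\pi_8B\mathrm G=\Z_{240}$ shows that $\pi_8\BPL\otimes\Z_7$ has order at most $7$. The cokernel of $\pi_8\BO\to\pi_8\BPL$ is $\pi_7(\mathrm{PL}/\mathrm O)=\Z_{28}$. Hence a generator of $\pi_8\BO$ becomes divisible by $7$ in $\pi_8\BPL$.

Let $\xi$ be the pullback of this generator along the collapse $Z=S^7\cup_7e^8\to S^8$. Then $\xi$ is stably trivial as a PL microbundle, while $p_2(\xi)=\pm6$ is non-zero in $H^8(Z;\Z)=\Z_7$. The double of a smooth regular neighbourhood of $Z$ in Euclidean space is stably parallelizable and retracts to $Z$. Every lift of its stable PL tangent bundle to $\BO$ comes from a smoothing \cite{HM}. So it has a second smoothing whose stable tangent bundle is the pullback of $\xi$. A suitable subdivision of a triangulation is smooth for both.
\end{proof}

The next observation allows structures to be restricted to a boundary and carried from one triangulation to another.

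\begin{prop}\label{boundary}
Let $n\ge4$, and let $v$ be an ideal vertex numbered after all its neighbours. Any output of Theorem \ref{main} for the closed manifold $\lk v$, with its homotopy, is the restriction of an output for $T$.
\end{prop}

\begin{proof}
Pair $F$ with the polynomials $(t_v-t)t^i$ for $0\le i\le n-4$. This shows that the reduction at $v$ has
\[
\bar F(v')=(t_v-t_{v'})\,(1,t_{v'},\dots,t_{v'}^{\,n-4}).
\]
Up to positive factors, this is the map used for $\lk v$. The change of coordinates in $\R^{n-2}$ has determinant $(-1)^{n-3}$, and we absorb this sign in the choice of direction of the collar. So the marking for $\lk v$ pulls back along $r$, with the same cocycles and the same comparison homotopy. The defects agree as in Proposition \ref{rules}(b). We may therefore use the given solutions on the cells dual to the simplices properly containing $v$, and continue the procedure on the remaining cells.
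\end{proof}

Two triangulations of a closed PL manifold $N$ extend to a triangulation of $N\times[0,1]$. Cone off both ends and apply Proposition \ref{boundary} at each apex. A solution $(a,s,b)$ at one end extends over the cylinder, uniquely up to homotopy, and the extension is found by solving linear systems. Its restriction to the other end represents the same string structure in the second triangulation.

\end{document}
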